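# A short proof of the Baseilhac–Vinet–Zhedanov theorem on the q-Onsager algebra and multivariable q-special functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baseilhac, Vinet and Zhedanov diagonalized two commuting families of $q$-difference operators that represent the $q$-Onsager algebra. They showed that each family is block tridiagonal in the eigenbasis of the other, and that the overlap coefficients are nested products of $q$-Racah polynomials. We prove their theorem, including its $q$-Krawtchouk and split-basis parts, from one factorization and one observation about zeros on a grid. Block tridiagonality needs no information about the coefficients of the operator, and the $q$-Onsager relations follow from it. Apart from linear algebra, the only result we quote is the finite $q$-binomial theorem.

## 1. Previous proofs and what is new

The theorem in Section 2 is due to Baseilhac, Vinet and Zhedanov [BVZ]. In one variable, the eigenfunctions go back to Wiegmann and Zabrodin [WZ], and the $q$-Racah expansion and split basis appear in Rosengren [R].

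The proof in [BVZ] imports its two hardest steps.

- The $q$-Onsager relations come from a coideal embedding into $U_q(\widehat{sl}_2)$, its coaction, and evaluation representations. Block tridiagonality is deduced from those relations.
- The one-variable $q$-Racah expansion is quoted from [R]. The elementary route there treats it as a degenerate case of a ${}_{10}W_9$ formula, obtained by applying Jackson's ${}_8W_7$ summation twice.

In addition, the $q$-Krawtchouk generating function is quoted, and the details for the split basis are omitted.

Groenevelt [G] treats an infinite-dimensional analogue using $U_q(\mathfrak{su}(1,1))$ and Al-Salam–Chihara polynomials, and identifies its overlaps with Gasper–Rahman polynomials. Groenevelt and Wagenaar [GW] obtain bivariate $q$-Racah overlaps from a rank-two Askey–Wilson algebra. The most recent treatment I know, by Baseilhac and Crampé [BC] for two variables, still uses both imports above. For a related family of operators, Ito and Terwilliger [IT] also pass from $U_q(\widehat{sl}_2)$ to cubic relations, and from these to tridiagonality.

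**What is new is the proof.** It removes both imports.

1. Partial sums of eigenspaces are identified with the polynomials that vanish on a simplex of a geometric grid. The opposite operator moves grid points by at most one step, so it is block tridiagonal. The $q$-Onsager relations then reduce to a scalar identity. This replaces all the quantum algebra.
2. A single factorization gives the eigenfunctions, the split action for every $N$, and both hypergeometric expansions. The $q$-Racah formula needs no summation or transformation formula and no three-term recurrence.

The conditions $z_\pm^{(i)}\ne z_\pm^{(j)}$ of [BVZ], and their analogues for the other two bases, turn out to be unnecessary.

Several ingredients are known. Separation of variables is as in [BVZ]. Triangular evaluation in one variable is the argument of [R, Lemma 3.1], and its multivariable use is in the spirit of Knop and Sahi [KS]. Reading a transition matrix from a split basis is standard for Leonard pairs [T2]. The link between tridiagonality and cubic relations is in [T1]. All of these steps are proved below.

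## 2. The theorem

Let $q\in\mathbb C^\times$ not be a root of unity. Put $p=q^2$ and $\chi(x)=x+x^{-1}$. Fix nonnegative integers $\mathbf M=(M_1,\dots,M_N)$ and nonzero complex numbers $s,\tilde s,u_i,\tilde u_i$. Let $\mathcal P$ be the space of polynomials in $z_1,\dots,z_N$ of degree at most $M_i$ in each $z_i$.

### Operators

Set $K_if=q^{-M_i}f(z_1,\dots,pz_i,\dots,z_N)$. Starting from $A_0=\chi(s)$ and $B_0=\chi(\tilde s)$, define

$$
\begin{aligned}
A_i&=\chi(q^{M_i}z_i/u_i)+\bigl(A_{i-1}-\chi(z_i/u_i)\bigr)K_i,\\
B_i&=\chi(q^{-M_i}z_i/\tilde u_i)+\bigl(B_{i-1}-\chi(z_i/\tilde u_i)\bigr)K_i^{-1}.
\end{aligned}\tag{1}
$$

The operators of [BVZ, Proposition 2.4] are $\mathcal W_0^{(i)}=\kappa A_i$ and $\mathcal W_1^{(i)}=\kappa B_i$, where

$$
\kappa=\tfrac12q^{(\eta+\eta')/2},\qquad M_i=2j_i,\qquad s=e^{\alpha},\qquad \tilde s=e^{\alpha^*},
$$

$$
u_i=-v_i^{-1}q^{j_i-1/2+(\eta'-\eta)/2},\qquad
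\tilde u_i=v_iq^{1/2-j_i+(\eta'-\eta)/2}.
$$

Indeed, their coefficients $b_0^{(i)},c_0^{(i)},b_1^{(i)},c_1^{(i)}$ equal $\kappa/u_i$, $\kappa u_iq^{-M_i}$, $-\kappa/\tilde u_i$, $-\kappa\tilde u_iq^{M_i}$.

### Polynomials

Let $I=\prod_i\{0,\dots,M_i\}$. Write $|n|_i=n_1+\dots+n_i$ and $|n|=|n|_N$, and let $e_k$ be the $k$th unit vector. For $n\in I$ put

$$
s_i=sq^{2|n|_i-|\mathbf M|_i},\qquad
\tilde s_i=\tilde sq^{|\mathbf M|_i-2|n|_i},\qquad
\lambda_i=\chi(s_i),\qquad \tilde\lambda_i=\chi(\tilde s_i),
$$

$$
a_i=u_i/s_{i-1},\qquad b_i=u_is_{i-1},\qquad
c_i=\tilde u_i/\tilde s_{i-1},\qquad d_i=\tilde u_i\tilde s_{i-1}.
$$

We write $a_i(n)$, and so on, when the index matters. The last four numbers depend only on $|n|_{i-1}$. In [BVZ] they are $z_-^{(i)},z_+^{(i)},\tilde z_-^{(i)},\tilde z_+^{(i)}$.

Define monic polynomials in a variable $z$ by

$$
[a]_k=\prod_{l=0}^{k-1}(z-ap^{-l}),\qquad
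\langle c\rangle_k=\prod_{l=0}^{k-1}(z-cp^{l}).
$$

With the $i$th factor in the variable $z_i$, set

$$
F_n=\prod_i[a_i]_{n_i}[b_i]_{M_i-n_i},\qquad
\tilde F_n=\prod_i\langle c_i\rangle_{n_i}\langle d_i\rangle_{M_i-n_i},\qquad
G_n=\prod_i[a_i]_{n_i}\langle d_i\rangle_{M_i-n_i}.
$$

Let $V_{i,r}$, $\tilde V_{i,r}$, $U_{i,r}$ be the spans of the $F_n$, $\tilde F_n$, $G_n$, respectively, with $|n|_i=r$. The nondegeneracy conditions, each required for all $i$ and $n$, are:

- $(H_F)$: $b_i/a_i\ne p^k$ for integers $|k|<M_i$.
- $(H_{\tilde F})$: $d_i/c_i\ne p^k$ for integers $|k|<M_i$.
- $(H_G)$: $a_i/d_i\ne p^k$ for integers $0\le k<M_i$.

### Coefficients

Write $(x)_k=\prod_{l=0}^{k-1}(1-xp^l)$ and $(x,y,\dots)_k=(x)_k(y)_k\cdots$. For integers $0\le n,m,j\le M$, define

$$
\begin{aligned}
C_n^m(a,b,c,d;M;p)={}&
\frac{(p^{1-n}a/c)_n}{(p^{1-M}b/c)_n}\cdot
\frac{(p^{1-M}b/c)_{M-m}}{(p^{-m}d/c)_{M-m}}\cdot
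\frac{(p^{-M},p^{1-M}b/d)_m}{(p^{-m},p^{m-M}c/d)_m}\\
&\times\sum_{k=0}^{\min(n,m)}
\frac{(p^{-n},p^{n-M}b/a,p^{-m},p^{m-M}c/d)_k}{(p,c/a,p^{-M},p^{1-M}b/d)_k}\,p^k,
\end{aligned}\tag{2}
$$

$$
E_m^j(c,d;M)=(dp^M)^j\frac{(p^{-M})_j}{(p)_j}
\sum_{k=0}^{j}\frac{(p^{-j},p^{-m},p^{m-M}c/d)_k}{(p,p^{-M})_k}\,p^k.\tag{3}
$$

By definition, the sum in (2) is the $q$-Racah polynomial

$$R_n\bigl(\mu(m);\,p^{-M}b/d,\;p^{-1}d/a,\;p^{-M-1},\;c/d;\;p\bigr),$$

and the sum in (3) is the dual $q$-Krawtchouk polynomial $K_j(\mu(m);c/d,M;p)$. Here $\mu(m)=p^{-m}+p^{m-M}c/d$.

Since $(p^{-M})_m/(p^{-m})_m=p^{m(m-M)}\binom Mm_p$, formula (2) is the coefficient in [BVZ, Lemma 4.1]. The proof will show that it is a polynomial in $a,b$. It is understood as that polynomial at its apparent singularities in $a,b$.

### Statement

**Theorem.** The following hold for $1\le i\le N$.

**(a) Commutativity.** The $A_i$ and $B_i$ preserve $\mathcal P$. The $A_i$ commute with each other, as do the $B_i$.

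**(b) Eigenfunctions.** We have $A_iF_n=\lambda_i(n)F_n$ and $B_i\tilde F_n=\tilde\lambda_i(n)\tilde F_n$. Up to scalars, these are all the common eigenvectors of the respective families in $\mathcal P$.

**(c) Bases.** Under $(H_F)$, $(H_{\tilde F})$, $(H_G)$, respectively, the families $(F_n)$, $(\tilde F_n)$, $(G_n)$ are bases of $\mathcal P$.

**(d) Block tridiagonality.** Under $(H_F)$ and $(H_{\tilde F})$, respectively,

$$
B_iV_{i,r}\subseteq V_{i,r-1}+V_{i,r}+V_{i,r+1},\qquad
A_i\tilde V_{i,r}\subseteq\tilde V_{i,r-1}+\tilde V_{i,r}+\tilde V_{i,r+1}.
$$

**(e) The $q$-Onsager relations.** Put $[X,Y]_q=qXY-q^{-1}YX$. For $(X,Y)=(A_i,B_i)$ and $(X,Y)=(B_i,A_i)$,

$$[X,[X,[X,Y]_q]_{q^{-1}}]=-(p-p^{-1})^2[X,Y].$$

**(f) Split basis.** Under $(H_G)$, if $|n|_i=r$, then

$$
(A_i-\lambda_i(n))U_{i,r}\subseteq U_{i,r+1},\qquad
(B_i-\tilde\lambda_i(n))U_{i,r}\subseteq U_{i,r-1}.
$$

**(g) Overlaps and orthogonality.** Under $(H_{\tilde F})$,

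$$
F_n=\sum_{m\in I}\mathbf C_n^m\tilde F_m,\qquad
\mathbf C_n^m=\prod_iC_{n_i}^{m_i}\bigl(a_i(n),b_i(n),c_i(m),d_i(m);M_i;p\bigr).
$$

If $(H_F)$ also holds, then $\sum_m\mathbf C_n^m\tilde{\mathbf C}_m^{n'}=\delta_{n,n'}$, where

$$
\tilde{\mathbf C}_m^{n}=\prod_iC_{m_i}^{n_i}\bigl(c_i(m),d_i(m),a_i(n),b_i(n);M_i;p^{-1}\bigr).
$$

**(h) Monomial expansions.**

$$
\tilde F_n=\sum_{m\in I}\prod_iE_{n_i}^{m_i}\bigl(c_i(n),d_i(n);M_i\bigr)\,z_i^{M_i-m_i},
$$

$$
F_n=F_n(0)\sum_{m\in I}\prod_iE_{n_i}^{m_i}\bigl(1/a_i(n),1/b_i(n);M_i\bigr)\,z_i^{m_i}.
$$

Parts (a) and (e) are the properties of the difference operators in [BVZ, Section 2], with $\rho=-\kappa^2(p-p^{-1})^2$. The other parts cover every lemma and proposition of [BVZ, Sections 3–5]. We state the basis hypotheses wherever that paper uses them tacitly. We do not reproduce its illustrative lists of tridiagonal entries for $N\le2$.

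Two symmetries are immediate from the definitions.

- **Duality.** Replace $q$ by $q^{-1}$ and exchange $(u_i,s)$ with $(\tilde u_i,\tilde s)$. This exchanges $A_i$ with $B_i$, $(a_i,b_i)$ with $(c_i,d_i)$, and $F_n$ with $\tilde F_n$.
- **Reflection.** Replace $s$ by $s^{-1}$. This leaves all the operators and $(H_F)$ unchanged, and turns $F_n$ into $F_{\mathbf M-n}$.

## 3. One factorization

Fix an integer $M\ge0$ and nonzero $c,d$. Define an operator $D$, symmetric in $c$ and $d$, by

$$
z\,(Df)(z)=(z^2+cdp^M)f(z)-(z-c)(z-d)\,p^Mf(z/p).
$$

Put $\theta_k=cp^k+dp^{M-k}$.

**Lemma 1.** Let $k,r\ge0$ with $k+r=M$. For every $t$,

$$(D-\theta_k)\bigl(\langle c\rangle_k\langle d\rangle_r\bigr)=0,\tag{4}$$

$$(D-\theta_k)\langle c\rangle_k=(1-p^r)\langle c\rangle_{k+1},\tag{5}$$

$$(D-\theta_k)\bigl(\langle c\rangle_k[t]_r\bigr)=(1-p^r)(d-tp^{1-r})\,\langle c\rangle_{k+1}[t]_{r-1}.\tag{6}$$

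For $r=0$, the right side of (6) means zero.

*Proof.* We have $z^2-\theta_kz+cdp^M=(z-cp^k)(z-dp^r)$ and

$$
(z-cp^k)\langle c\rangle_k(z)=\langle c\rangle_{k+1}(z)=(z-c)\,p^k\langle c\rangle_k(z/p).\tag{7}
$$

Hence, for any polynomial $h$,

$$
(D-\theta_k)\bigl(\langle c\rangle_kh\bigr)
=\langle c\rangle_{k+1}\,\frac{(z-dp^r)h(z)-(z-d)p^rh(z/p)}{z}.
$$

For $h=\langle d\rangle_r$, the numerator vanishes by (7). For $h=1$, it is $(1-p^r)z$. For $h=[t]_r$ with $r\ge1$, it is $[t]_{r-1}$ times

$$(z-dp^r)(z-tp^{1-r})-(z-d)(z-tp)=(1-p^r)(d-tp^{1-r})\,z.\qquad\square$$

By (5), $D$ preserves the polynomials of degree at most $M$. In the basis $(\langle c\rangle_k)$ it is bidiagonal, with diagonal entries $\theta_k$ and nonzero subdiagonal entries. Each eigenspace is therefore a line, spanned by one of the polynomials in (4).

**Proof of (a) and (b).** Fix $n\in I$. Let $\Delta_i$ be the operator $D-\theta_{n_i}$ in the variable $z_i$, with $(c,d,M)=(c_i,d_i,M_i)$. The definitions give

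$$
c_id_i=\tilde u_i^2,\qquad
\chi(z_i/\tilde u_i)-\tilde\lambda_{i-1}=\frac{(z_i-c_i)(z_i-d_i)}{\tilde u_iz_i},\qquad
\tilde\lambda_i=\frac{q^{-M_i}}{\tilde u_i}\theta_{n_i}.
$$

Thus (1) reads $B_i-\tilde\lambda_i=q^{-M_i}\tilde u_i^{-1}\Delta_i+(B_{i-1}-\tilde\lambda_{i-1})K_i^{-1}$. Since $B_0=\tilde\lambda_0$,

$$
B_i-\tilde\lambda_i=\sum_{k=1}^i\frac{q^{-M_k}}{\tilde u_k}\,\Delta_k\,K_{k+1}^{-1}\cdots K_i^{-1}.\tag{8}
$$

Every term preserves $\mathcal P$, and kills $\tilde F_n$ by (4). For $j<i$, recursion (1) builds $B_i$ from $B_j$ and operators in later variables, so $B_i$ commutes with $B_j$.

Now let $f$ be a common eigenvector. Suppose inductively that $f$ is the product of the first $i-1$ factors of some $\tilde F_n$ and a polynomial $h(z_i,\dots,z_N)$. The terms $k<i$ of (8) kill $f$, so $h$ is an eigenvector of $D$ in the variable $z_i$. Since the eigenspaces of $D$ are lines, $h$ is a polynomial from (4) times a polynomial in the later variables. This continues the induction.

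Duality gives the statements about the $A_i$. $\square$

**The split action.** Apply the $k$th term of (8), with $i=N$, to $G_n$.

- The factors before the $k$th are unchanged.
- By (6), with $c,d$ exchanged and $t=a_k$, the operator $\Delta_k$ lowers $n_k$ by one in the $k$th factor. It contributes the scalar $(1-p^{n_k})(c_k-a_kp^{1-n_k})$.
- For $l>k$, the operator $K_l^{-1}$ contributes $q^{-M_l}$ and multiplies $a_l,d_l$ by $p$. Replacing $n$ by $n-e_k$ has exactly the same effect on $a_l,d_l$.

Therefore

$$
(B_N-\tilde\lambda_N)G_n=\sum_k\frac{q^{-M_k-\dots-M_N}}{\tilde u_k}(1-p^{n_k})(c_k-a_kp^{1-n_k})\,G_{n-e_k}.\tag{9}
$$

For $A_N$, use the dual of (8), and (6) with $(c,d,t,p)$ replaced by $(a_k,b_k,d_k,p^{-1})$. Now $K_l$ contributes $q^{M_l}$ and divides $a_l,d_l$ by $p$, so

$$
(A_N-\lambda_N)G_n=\sum_k\frac{q^{M_k+\dots+M_N}}{u_k}(1-p^{n_k-M_k})(b_k-d_kp^{M_k-n_k-1})\,G_{n+e_k}.\tag{10}
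$$

In both sums, an index outside $I$ has coefficient zero.

## 4. Zeros on a grid

The model for this section is that a first-order differential operator lowers the order of a zero by at most one. We replace a multiple zero by a simplex of grid points.

For every $m\in\mathbb Z_{\ge0}^N$, not only for $m\in I$, define

$$\zeta(m)=\bigl(a_1(0)p^{-|m|_1},\dots,a_N(0)p^{-|m|_N}\bigr),$$

and let

$$Z_r=\{f\in\mathcal P:\ f(\zeta(m))=0\text{ whenever }|m|<r\}.$$

**Lemma 2.** Under $(H_F)$, the $F_n$ form a basis of $\mathcal P$, and

$$Z_r=\operatorname{span}\{F_n:|n|\ge r\}.$$

Under $(H_G)$, the $G_n$ form a basis.

*Proof.* Write $n\preceq m$ if $|n|_i\le|m|_i$ for all $i$. This is a partial order. We claim that

$$F_n(\zeta(m))=0\ \text{ unless } n\preceq m,\qquad F_n(\zeta(n))\ne0.\tag{11}$$

The roots of $[a_i(n)]_{n_i}$ are $a_i(0)p^{-l}$ for $|n|_{i-1}\le l<|n|_i$. If $i$ is the first index with $|m|_i<|n|_i$, then

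$$|n|_{i-1}\le|m|_{i-1}\le|m|_i<|n|_i,$$

so this factor vanishes at $\zeta(m)$.

The $i$th coordinate of $\zeta(n)$ is $a_i(n)p^{-n_i}$. It is not a root of $[a_i]_{n_i}$, since $p$ is not a root of unity. It is not a root of $[b_i]_{M_i-n_i}$, by $(H_F)$. This proves (11). The same argument applies to $G_n$, because $(H_G)$ excludes the roots of $\langle d_i\rangle_{M_i-n_i}$.

Consider $f=\sum\gamma_nF_n$ with coefficients not all zero. Among the indices with $\gamma_n\ne0$ and smallest $|n|$, choose one that is minimal for $\preceq$. By (11),

$$f(\zeta(n))=\gamma_nF_n(\zeta(n))\ne0.$$

Thus the $F_n$ are independent, and they form a basis since $|I|=\dim\mathcal P$. The same holds for the $G_n$. Moreover, if $f\in Z_r$, this smallest $|n|$ must be at least $r$. Conversely, (11) gives $F_n\in Z_r$ whenever $|n|\ge r$. $\square$

Together with duality, this proves **(c)**.

**Reduction to $i=N$.** Under $(H_F)$, let $V_r^{(i)}$ be the space $V_{i,r}$ of the system with only the first $i$ variables. Let $\mathcal P_{>i}$ be the polynomial space of the remaining variables. Then

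$$V_{i,r}\subseteq V_r^{(i)}\otimes\mathcal P_{>i}.$$

By (c), each side gives a direct sum decomposition of $\mathcal P$ as $r$ varies, so equality holds. The same is true for $\tilde V_{i,r}$ and $U_{i,r}$ under their hypotheses. Since $A_i$ and $B_i$ involve only the first $i$ variables, it suffices to prove (d), (e) and (f) for $i=N$.

In particular, (9) and (10) prove **(f)**.

**Proof of (d).** By (1),

$$B_N=\varphi_0+\sum_{k=1}^N\varphi_k\,K_k^{-1}\cdots K_N^{-1}$$

for some Laurent polynomials $\varphi_k$. Dividing coordinates $k,\dots,N$ by $p$ sends $\zeta(m)$ to $\zeta(m+e_k)$. Hence $(B_Nf)(\zeta(m))$ is a linear combination of $f(\zeta(m))$ and the $f(\zeta(m+e_k))$. It follows that

$$B_NZ_r\subseteq Z_{r-1}.$$

By Lemma 2, $B_NF_n$ involves only those $F_{n'}$ with $|n'|\ge|n|-1$. Reflection gives $|\mathbf M-n'|\ge|\mathbf M-n|-1$, that is, $|n'|\le|n|+1$. Duality gives the statement for $A_N$. $\square$

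**Proof of (e).** Take $(X,Y)=(A_N,B_N)$ and first assume $(H_F)$. In the basis $(F_n)$, each matrix entry of the left side minus the right side is the corresponding entry of $B_N$ times

$$(x-y)\Bigl((x-py)(x-p^{-1}y)+(p-p^{-1})^2\Bigr).\tag{12}$$

Here $x,y$ are the eigenvalues of $A_N$ for the row and column. By (d), a nonzero entry of $B_N$ has either $x=y$, or $x=\chi(pt)$ and $y=\chi(t)$ for some $t\neq0$. In the second case,

$$x-py=-(p-p^{-1})/t,\qquad x-p^{-1}y=(p-p^{-1})\,t.$$

So (12) vanishes in both cases. Condition $(H_F)$ excludes only finitely many $s$, and continuity removes it. Duality gives the other relation. $\square$

*Remark.* The relations also hold on all polynomials, without degree bounds. Applied to a fixed monomial, each is a Laurent polynomial identity in $q^{M_1},\dots,q^{M_N}$. It holds for all large $M_i$, hence identically. In the normalization of [BVZ], the relations extend to $k_+k_-=0$ by continuity.

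## 5. The overlap coefficients

In the one-variable calculations below, $n,m$ are integers between $0$ and $M$, and

$$f_n=[a]_n[b]_{M-n},\qquad \tilde f_m=\langle c\rangle_m\langle d\rangle_{M-m}.$$

Let $D'$ and $\theta'_k$ be $D$ and $\theta_k$ with $(c,d,p)$ replaced by $(a,b,p^{-1})$. By (4), $D\tilde f_m=\theta_m\tilde f_m$ and $D'f_n=\theta'_nf_n$. Differences of eigenvalues factor:

$$
\begin{aligned}
\theta_m-\theta_k&=-dp^{M-k}(1-p^{k-m})(1-p^{k+m-M}c/d),\\
\theta'_n-\theta'_k&=-ap^{-k}(1-p^{k-n})(1-p^{k+n-M}b/a).
\end{aligned}\tag{13}
$$

**Proof of (g).** Assume $d/c\ne p^k$ for $|k|<M$. Then $\tilde f_k$ vanishes at $c,\dots,cp^{k-1}$ but not at $cp^k$, so the $\tilde f_k$ form a basis. Let $\ell(f)$ be the coefficient of $\tilde f_m$ in $f$. We show that $\ell(f_n)=C_n^m$.

Since $\ell(f_n)$ is a polynomial in $a,b$, we may take $a,b$ generic. The polynomials

$$g_k=\langle c\rangle_k[b]_{M-k}$$

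then have the same triangular vanishing pattern, so we can write $f_n=\sum_k\gamma_kg_k$.

Apply (6) with $t=b$, and again with $(c,d,t,p)$ replaced by $(b,a,c,p^{-1})$. This gives $D'g_0=\theta'_0g_0$ and, for $0\le k<M$,

$$
\begin{aligned}
(D-\theta_k)g_k&=(1-p^{M-k})(d-bp^{k+1-M})\,g_{k+1},\\
(D'-\theta'_{k+1})g_{k+1}&=(1-p^{-k-1})(a-cp^k)\,g_k.
\end{aligned}
$$

Apply $\ell$ to the first equation, using $\ell\circ D=\theta_m\ell$. Use the second to compare coefficients of $g_k$ in $D'f_n=\theta'_nf_n$. By (13), we obtain

$$
\ell(g_{k+1})=\frac{(1-p^{k-m})(1-p^{k+m-M}c/d)}{(1-p^{k-M})(1-p^{k+1-M}b/d)}\,\ell(g_k),\tag{14}
$$

$$
\gamma_{k+1}=p\,\frac{(1-p^{k-n})(1-p^{k+n-M}b/a)}{(1-p^{k+1})(1-p^kc/a)}\,\gamma_k.
$$

Consequently $\ell(f_n)=\sum_k\gamma_k\ell(g_k)$ is $\gamma_0\ell(g_0)$ times the sum in (2).

Two evaluations give the prefactor. Setting $z=c$ gives

$$\gamma_0=\frac{f_n(c)}{g_0(c)}=\frac{(p^{1-n}a/c)_n}{(p^{1-M}b/c)_n}.$$

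Since $g_m$ vanishes at $c,\dots,cp^{m-1}$, it involves only the $\tilde f_k$ with $k\ge m$. Setting $z=cp^m$ therefore gives

$$\ell(g_m)=\frac{g_m(cp^m)}{\tilde f_m(cp^m)}=\frac{(p^{1-M}b/c)_{M-m}}{(p^{-m}d/c)_{M-m}}.$$

These are the first two fractions in (2). The third is $\ell(g_0)/\ell(g_m)$, by (14). Hence

$$f_n=\sum_{m=0}^MC_n^m(a,b,c,d;M;p)\,\tilde f_m.\tag{15}$$

For $N$ variables, expand the factors of $F_n$ by (15), in order. Once $m_1,\dots,m_{i-1}$ have been chosen, the numbers $c_i(m),d_i(m)$ are determined, and we use them to expand the $i$th factor. The result is $F_n=\sum_m\mathbf C_n^m\tilde F_m$.

Under $(H_F)$, duality gives $\tilde F_m=\sum_{n'}\tilde{\mathbf C}_m^{n'}F_{n'}$. Substituting one expansion into the other proves the orthogonality relation. $\square$

**Proof of (h).** Now let $c,d$ be any nonzero numbers. Write $\tilde f_m=\sum_k\beta_k\langle d\rangle_{M-k}$, so that $\beta_0=1$. By (5), with $c,d$ exchanged, the equation $D\tilde f_m=\theta_m\tilde f_m$ gives

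$$\beta_{k+1}=\frac{\theta_m-\theta_k}{1-p^{k+1}}\,\beta_k.$$

The finite $q$-binomial theorem [GR, Section 1.3] states that

$$\langle d\rangle_r=\sum_{l=0}^r(dp^r)^l\frac{(p^{-r})_l}{(p)_l}\,z^{r-l}.$$

Let $w_k$ be the coefficient of $z^{M-j}$ in $\langle d\rangle_{M-k}$. Then $w_k=0$ for $k>j$, and

$$
w_0=(dp^M)^j\frac{(p^{-M})_j}{(p)_j},\qquad
\frac{w_{k+1}}{w_k}=-\frac{p}{dp^{M-k}}\cdot\frac{1-p^{k-j}}{1-p^{k-M}}\quad(k<j).
$$

By (13), $\sum_k\beta_kw_k$ is (3), term by term. Thus

$$\tilde f_m=\sum_jE_m^j(c,d;M)\,z^{M-j}.$$

Comparing linear factors, we also have

$$
\frac{f_n(z)}{f_n(0)}=z^M\bigl(\langle1/a\rangle_n\langle1/b\rangle_{M-n}\bigr)(1/z)=\sum_jE_n^j(1/a,1/b;M)\,z^j.
$$

Multiplying these expansions over the $N$ variables proves (h), and completes the proof of the theorem. $\square$
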